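\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\tW}{\widetilde W}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Lifting Weighted Blow-ups by Lifting Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreatta's lifting theorem says that a divisorial contraction to an isolated
$\Q$-factorial singularity of dimension at least four is a weighted blow-up if
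its restriction to a relatively ample Cartier divisor is one. We give a short
proof: we lift the coordinates, and the negativity of the exceptional divisor
forces the lifts to vanish to the right order.

The original proof uses two hypotheses which are missing from the statement.
We make them explicit, and we show by examples that the theorem is false if
either is omitted. We also show that the second can be replaced by a condition
suited to terminal singularities.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A \emph{local divisorial contraction} is a projective
birational morphism $f:X\to Z$ of normal varieties, with $Z$ affine, whose
exceptional set is a prime divisor $E$. Here $f(E)$ is always a point $P$, and
all identifications are made over a small analytic neighbourhood of $P$.

The standard examples come from weighted blow-ups. Fix positive integers $m$
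and $a_1,\dots,a_k$ with $\gcd(a_1,\dots,a_k)=1$. Put
$\sigma'=(a_1,\dots,a_k)$ and $M=\mathrm{lcm}(a_1,\dots,a_k)$, and consider a
\emph{hyperquotient singularity}
\[
W=\tW/\Z_m(a_1,\dots,a_k),\qquad 0\in\tW=(g=0)\subset\C^k ,
\]
where $g$ is a reduced semi-invariant function. We allow $g\equiv0$, which
gives a \emph{cyclic quotient singularity}. The $\sigma'$-blow-up $Y\to W$
carries sheaves $\cO_Y(d)$, an orbifold locus and an exceptional $\Q$-divisor
$E_{\sigma'}$; they are recalled in Section~\ref{s_weighted}.

\medskip
Our purpose is to give a simple proof of the main theorem of
\cite{An}, in the following form.

\begin{theorem}\label{lifting}
Let $f:X\to Z$ be a local divisorial contraction which contracts $E$ to an
isolated $\Q$-factorial singularity $P\in Z$, with $n=\dim X\ge4$. Let
$Y\subset X$ be an $f$-ample Cartier divisor such that $f_{|Y}:Y\to f(Y)=W$ is
a $\sigma'$-blow-up. Assume that
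\begin{itemize}
\item[(A)] $\Z_m$ acts freely on $\tW\setminus\{0\}$.
\end{itemize}
If $g\not\equiv0$, assume also one of the following:
\begin{itemize}
\item[(B1)] $\cO_X(Y)_{|Y}\cong\cO_Y(b)$ for a multiple $b$ of $M$;
\item[(B2)] the orbifold locus has codimension at least $3$ in $Y$.
\end{itemize}
Then, for some integer $b>0$,
\[
Z=\big((\tilde g=0)\subset\C^{k+1}\big)/\Z_m(a_1,\dots,a_k,b),\qquad
W=(x_{k+1}=0),
\]
with $\tilde g\equiv0$ if $g\equiv0$, and $f$ is the
$\sigma=(a_1,\dots,a_k,b)$-blow-up. The last weight is determined by
$mY\sim_f-bE_\sigma$.
\end{theorem}

For cyclic quotients, where $k=n-1$ and $E_\sigma=E$, this gives the best
possible result.

\begin{corollary}\label{cyclic}
Let $f$ and $Y$ be as above, with $g\equiv0$, but do not assume {\rm(A)}. The
conclusion of Theorem~\ref{lifting} holds if and only if $W\setminus\{P\}$ is
smooth.
\end{corollary}

Theorem 1.1 of \cite{An} is stated without (A) and (B1), but its proof uses
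both. Condition (A) enters in \cite[Section 3]{An}, through the rigidity of
isolated quotient singularities and the computation of a local fundamental
group. Condition (B1) enters in \cite[Section 4]{An}, where $\Pic(Y/W)$ is
taken to be generated by $-ME$, so that the last weight is a multiple of $M$.
It is automatic for $g\equiv0$, but not in general. \emph{The statement with
no such hypotheses is false}: Example~\ref{exA} shows that (A) cannot be
omitted, and Example~\ref{exB} that (A) alone is not enough. So we prove the
theorem in all the cases to which the original argument applies, and also in
case (B2). The last weight is given in \cite{An} by $Y\sim_f-a_nE$; see
Remark~\ref{weight} for the comparison with our formula.

\medskip
The proof in \cite{An} is the only earlier one we know. It describes $Z$ by
means of an index one cover, embedded deformations, Schlessinger's rigidity
theorem \cite{Schl} and a local Lefschetz theorem. It then follows Mori
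\cite{Mo}: the Lefschetz theorem for relative Picard groups and the vanishing
of $R^1f_*$ allow one to compute the graded algebra of $f$ by induction on the
degree.

Our proof has three steps. First, the cover $\tW\to W$ extends to $Z$ by the
local Lefschetz theorem, and the coordinates of $\tW$ lift because a periodic
non-increasing sequence is constant (Proposition~\ref{cover}). Second, under
(B1) \emph{arbitrary} semi-invariant lifts vanish along $E$ to the required
order, because $-E$ is $f$-ample (Lemma~\ref{poles}). Third, their powers
define a finite birational map from $X$ to the weighted blow-up, which is an
isomorphism (Proposition~\ref{criterion}). There is no deformation theory, no
Lefschetz theorem for $\Pic(X/Z)$, no vanishing theorem on $X$ or $Y$ and no
computation of the graded algebra. Section~\ref{s_terminal} adds case (B2),
which is the one adapted to the Minimal Model Program.

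Several of the ideas are borrowed. Lifting generators from an ample divisor is
the method of \cite{Mo} and \cite{An}. Extending a cover, and then functions,
from a divisor of depth at least three goes back to \cite{SGA2} and
\cite{Schl}; see also \cite{Ko95}. Recognizing a contraction from orders of
vanishing along $E$ is the approach of Kawakita \cite{Kaw}.
Lemma~\ref{degree} is a topological form of Grothendieck's parafactoriality
theorem \cite[XI]{SGA2}; compare \cite{Ko12}. A criterion of another kind,
which starts from the exceptional divisor of a smooth stack, is given in
\cite{ADIMOP}.

\section{Weighted blow-ups}\label{s_weighted}

Let $\C^*$ act on the coordinates $(y_1,\dots,y_k,t)$ with weights
$(a_1,\dots,a_k,-m)$. The $\sigma'$-blow-up of $\C^k/\Z_m(a_1,\dots,a_k)$ is
the proper birational toric morphism
\[
T_{\sigma'}=\big((\C^k\setminus\{0\})\times\C\big)/\C^*\longrightarrow
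\C^k/\Z_m,\qquad x_i=y_i\,t^{a_i/m}.
\]
This is the toric definition in \cite[Section 2]{An}, written as a quotient.
The variety $T_{\sigma'}$ is normal, and its exceptional divisor
$(t=0)\cong\proj(a_1,\dots,a_k)$ is $\Q$-Cartier. The chart $(y_i\neq0)$ is a
quotient $\C^k/\Z_{a_i}$. Its ring is spanned by the Laurent monomials $x^s$
such that $s_j\ge0$ for $j\ne i$ and $\sum s_ja_j$ is a non-negative multiple
of $m$. For any positive multiple $d$ of $M$, the functions $y_i^{d/a_i}$
define a finite morphism
\begin{equation}\label{finite}
T_{\sigma'}\longrightarrow(\C^k/\Z_m)\times\proj^{k-1},
\end{equation}
whose second component is $(x_1^{d/a_1}:\dots:x_k^{d/a_k})$ where $t\ne0$.

The \emph{$\sigma'$-blow-up of $W$} is its proper transform
$Y\subset T_{\sigma'}$, and $E_{\sigma'}$ is the restriction of $(t=0)$ to
$Y$. Locally $Y$ is a finite quotient of a hypersurface, so it is
Cohen--Macaulay.

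Let $C^\circ\subset(\C^k\setminus\{0\})\times\C$ be the reduced preimage of
$Y$. We denote by $\cO_Y(d)$ the sheaf on $Y$ of functions on $C^\circ$ which
are homogeneous of degree $d$. The \emph{orbifold locus} of $Y$ is the image of
the points of $C^\circ$ with non-trivial stabilizer. We call $d$
\emph{admissible} if it is divisible by the order of the stabilizer of every
point of $C^\circ$. A function $h$ on a space with a $\Z_m$-action has
\emph{character $d$} if $h(\epsilon\cdot x)=\epsilon^dh(x)$ for every $m$-th
root of unity $\epsilon$. The following facts are standard.

\begin{itemize}
\item Multiples of $M$ are admissible. If $g\equiv0$, they are the only
admissible integers.
\item If $d$ is admissible, then $\cO_Y(d)$ is a line bundle with powers
$\cO_Y(jd)$. Near a point of $(t=0)$ it is generated by a Laurent monomial in
those $y_i$ which do not vanish there. It is ample over $W$ exactly when $d>0$.
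\item Away from $(t=0)$, setting $t=1$ identifies $\cO_Y(d)$ with the sheaf of
functions of character $d$ on $\tW\setminus\{0\}$.
\item If $g\equiv0$, then $\Pic(Y/W)$ is generated by $\cO_Y(M)$, so (B1)
holds in Theorem~\ref{lifting}. (Lemma~\ref{degree} gives another proof of (B1)
in this case.)
\end{itemize}

\section{Lifting hyperquotient singularities}\label{s_sing}

We represent germs by small Stein neighbourhoods, and we write $V^*$ for a germ
$V$ with its base point removed. We use three classical theorems.

\begin{itemize}
\item[(F1)] \emph{Local Lefschetz theorem} \cite{Ham}. Let $H$ be the zero set
of a function vanishing at the base point of $V$. If $V\setminus H$ is smooth
of pure dimension $d$, then the pair of links of $(V,H)$ is $(d-2)$-connected.
In particular the link of a hypersurface singularity of dimension $e$ is
$(e-2)$-connected \cite[Theorem 5.2]{Mi}.
\item[(F2)] \emph{Extension} \cite{Sche}, \cite[Chapter II]{BS}. Let $V$ be a
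Cohen--Macaulay complex space and $\Sigma$ a closed analytic subset of
codimension at least $3$. Then sections of line bundles extend uniquely across
$\Sigma$. If $V$ is Stein, then $H^1(V\setminus\Sigma,\cO)=0$.
\item[(F3)] \emph{Finiteness} \cite{Siu}, \cite[Chapter II]{BS}. If $V^*$ is
smooth of dimension at least $3$, and $\mathcal F$ is coherent on $V$ and
locally free on $V^*$, then $\dim H^1(V^*,\mathcal F)<\infty$.
\end{itemize}

\begin{proposition}\label{cover}
Let $(Z,P)$ be a normal isolated singularity of dimension at least $4$, and let
$W=\tW/\Z_m$ be a $\Q$-Cartier divisor through $P$ which is a hyperquotient
satisfying {\rm(A)}. Let $\zeta$ be a nowhere vanishing section, of character
$b$, of the pull-back to $\tW^*$ of the conormal bundle of $W^*$.

Then $Z=\tZ/\Z_m$ for a normal germ $\tZ\supset\tW$, with free action on
$\tZ^*$, and the ideal of $\tW$ is generated by a function $z$ of character $b$
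which induces $\zeta$. If $x_1,\dots,x_k$ are any lifts of the coordinates of
$\tW$, of characters $a_1,\dots,a_k$, then $(x_1,\dots,x_k,z)$ identifies $\tZ$
with a hypersurface $(\tilde g=0)\subset\C^{k+1}$, or with $\C^{k+1}$ if
$g\equiv0$.
\end{proposition}

\begin{proof}
Choose $r>0$ such that $rW$ is principal. By (F1),
$\pi_1(W^*)\cong\pi_1(Z^*)$. So the connected \'etale $\Z_m$-cover
$\tW^*\to W^*$ extends to a connected \'etale $\Z_m$-cover $\tZ^*\to Z^*$.
Adding one point gives a normal germ $\tZ$, finite over $Z$ \cite{GR}.

Put $L_j=\cO_{\tZ^*}(j\tW^*)$ for $j\in\Z$. Its restriction to $\tW^*$ is
trivialized by $\zeta^{-j}$, and $H^1(\tW^*,\cO)=0$ by (F2). Hence we have
exact sequences
\[
H^0(L_j)\longrightarrow H^0(\tW,\cO)\,\zeta^{-j}\longrightarrow
H^1(L_{j-1})\longrightarrow H^1(L_j)\longrightarrow0 .
\]
The dimensions of the $H^1(L_j)$ are finite by (F3), non-increasing in $j$, and
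periodic since $L_{j+r}\cong L_j$. They are therefore constant, and the first
arrow is surjective for every $j$.

Lift $\zeta$ to $z\in H^0(L_{-1})$, of character $b$ after averaging, and lift
$\zeta^{-1}$ to $z'\in H^0(L_1)$. The function $zz'$ extends to $\tZ$ and
equals $1$ on $\tW^*$, so it is a unit of the local ring. Thus $z$ generates
the ideal of functions vanishing on $\tW^*$. The case $j=0$ now gives
$\cO_{\tZ}/(z)=\cO_{\tW}$. It follows that $x_1,\dots,x_k,z$ generate the
maximal ideal, and so they embed $\tZ$ equivariantly in $\C^{k+1}$. The
codimension is that of $\tW$ in $\C^k$.
\end{proof}

Without (A), Theorem~\ref{lifting} fails even for smooth $X$ and $Z$.

\begin{example}\label{exA}
Let $f$ be the ordinary blow-up of $Z=\C^4$ at the origin. Embed
$W=\C^3/\Z_2(1,1,2)$ in $Z$ as a quadric cone of rank three, by the invariants
$x_1^2,\ x_1x_2,\ x_2^2,\ x_3$. Its proper transform $Y\sim-2E$ is Cartier and
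$f$-ample. The four invariants have the same weight, so the ordinary blow-up
$Y\to W$ is the $(1,1,2)$-blow-up. But $f$ is not a $(1,1,2,b)$-blow-up for any
$b$, because $\proj(1,1,2,b)$ is singular and $E=\proj^3$.
\end{example}

\section{Lifting weighted blow-ups}\label{s_lifting}

Let $f$ and $Y$ be as in Theorem~\ref{lifting}, and assume (A). Then $Y$ is the
proper transform of $W$, and $P$ is the origin of $W$, since $Y\cap E$ has
positive dimension. If $rW$ is the divisor of a function, then the divisor of
this function on $X$ is $rY+cE$ with $c>0$. Hence $-cE$ is Cartier and
$f$-ample. The next lemma is the key point.

\begin{lemma}\label{poles}
Let $D=jY$ with $j>0$, and let $s$ be a meromorphic section of $\cO_X(D)$,
holomorphic outside $E$. If $s_{|D\setminus E}$ extends to a section of
$\cO_X(D)_{|D}$, then $s$ is holomorphic.
\end{lemma}

\begin{proof}
Let $\delta$ be the section defining $D$. Locally on $X$, choose a holomorphic
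section $u_\alpha$ which agrees with $s$ on $D\setminus E$. Then
$h_\alpha=(s-u_\alpha)/\delta$ is a function with poles only along $E$. Suppose
that $s$ has a pole of order $\ell>0$ along $E$. At a general point of $E$,
every $h_\alpha$ has a pole of order $\ell$, with the same leading term as
$s/\delta$. As $X$ is normal, the $h_\alpha^c$ are local sections of
$\cO_X(c\ell E)$, and their restrictions to $E$ glue to a non-zero section of
$\cO_X(c\ell E)_{|E}$. This is impossible, because the dual of this line bundle
is ample.
\end{proof}

Suppose now that we are given an isomorphism
\begin{equation}\label{normal}
\cO_X(Y)_{|Y}\cong\cO_Y(b),\qquad b\text{ admissible}.
\end{equation}
Then $b>0$. Over $W^*$, the isomorphism identifies the normal bundle with the
functions of character $b$ on $\tW^*$, so it is a section $\zeta$ as in
Proposition~\ref{cover}. Let $\tZ$ and $z$ be given by that proposition.
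Multiplication by $z^j$ identifies
\begin{equation}\label{dictionary}
\{\text{sections of }\cO_X(jY)\text{ on }X\setminus E\}
=\{\text{functions of character }jb\text{ on }\tZ^*\},
\end{equation}
and on $Y\setminus E$ this agrees with the $j$-th power of \eqref{normal}.
Functions on $\tZ$ give sections which are meromorphic along $E$, and $z$ is
the section defining $Y$.

Let $x_i$ be a lift to $\tZ$, of character $a_i$, of the $i$-th coordinate of
$\tW$. We call $x_i$ \emph{good} if the section $x_i^b$ of $\cO_X(a_iY)$ is
holomorphic on $X$. This section then restricts to $y_i^b$ on $Y$.

\begin{proposition}\label{criterion}
If there are good lifts $x_1,\dots,x_k$, then the conclusion of
Theorem~\ref{lifting} holds in the coordinates $x_1,\dots,x_k$ and $x_{k+1}=z$.
\end{proposition}

\begin{proof}
By Proposition~\ref{cover}, $Z$ and $W$ have the required form. Let
$\overline Z\subset T_\sigma$ be the $\sigma$-blow-up of $Z$. Consider the
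holomorphic sections
\[
x_1^{Mb/a_1},\ \dots,\ x_k^{Mb/a_k},\ z^M
\]
of $\cO_X(MY)$. The last one vanishes exactly on $Y$, where the others have no
common zero. So they define a morphism $X\to Z\times\proj^k$, which is finite
because $Y$ is $f$-ample. By \eqref{finite}, the same formula defines a finite
morphism $\overline Z\to Z\times\proj^k$. Both are birational onto the same
image. As $X$ is normal, it is the normalization $\nu:X\to\overline Z$. If
$g\equiv0$, then $\overline Z=T_\sigma$ is normal and $\nu$ is an isomorphism.

In general, $Y$ is the set-theoretic preimage of
$T_{\sigma'}=(y_{k+1}=0)\subset T_\sigma$. The map $\nu_{|Y}$ is the given
embedding $Y\subset T_{\sigma'}$, since the two agree outside $E$. Let
$p\in Y\cap E$, and let $u(y)$ be a Laurent monomial of degree $b$ in those
$y_i$ which do not vanish at $p$. The function $z/u(x)=y_{k+1}/u(y)$ is
holomorphic on $T_\sigma$ near $\nu(p)$. It pulls back to an equation of $Y$,
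because $u(x)^b$ generates $\cO_X(bY)$ at $p$. So the scheme-theoretic fibre of
$\nu$ over $\nu(p)$ lies in $Y$, and is therefore the reduced point $p$. By
Nakayama's lemma, $\nu$ is an isomorphism over a neighbourhood of $\nu(p)$.

The preimage of the non-normal locus of $\overline Z$ is thus a closed analytic
subset of $E$ which misses the ample divisor $Y$, and so it is finite. Since
$\overline Z$ is Cohen--Macaulay, it is normal by Serre's criterion. Hence
$X=\overline Z$.

Finally, the function $z^m=y_{k+1}^m\,t^b$ has divisor $mY+bE_\sigma$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting} when $g\equiv0$ or {\rm(B1)} holds]
We have \eqref{normal} with $b$ divisible by every $a_i$. Let $x_i$ be any lift
of character $a_i$. By \eqref{dictionary}, $x_i^{b/a_i}$ is a meromorphic
section of $\cO_X(Y)$, and its restriction to $Y\setminus E$ extends to the
section $y_i^{b/a_i}$ of $\cO_Y(b)$. By Lemma~\ref{poles} it is holomorphic. So
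$x_i$ is good, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
If the conclusion holds, then $W$ is a toric divisor of $Z$, so it is smooth
wherever $Z$ is.

Conversely, let $W^*$ be smooth. Let $H\subset\Z_m$ be the subgroup generated
by the reflections, and let $h$ be its order. The quotient $\C^k/H$ is an
affine space with coordinates $x_i^{c_i}$, where $c_i$ divides $h$. By the
Chevalley--Shephard--Todd theorem, $H$ contains the stabilizer of every
non-zero point. So $\Z_{m/h}$ acts on $\C^k/H$ freely outside the origin, with
weights $c_ia_i/h$. This presentation of $W$ satisfies (A), and it has the same
weighted blow-up, as the lattice and the fan are unchanged. The theorem gives a
last weight $b'$ for it. Since $H$ acts trivially on a coordinate of character
$hb'$, the conclusion holds for the original presentation with $b=hb'$.
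\end{proof}

\begin{remark}\label{weight}
For $m=1$ and $E_\sigma=E$, the relation $mY\sim_f-bE_\sigma$ is the one in
\cite{An}. The factor $m$ is needed: for the blow-up of $\C^4/\Z_2(1,1,1,1)$
and $W=(x_4=0)$ one has $2Y\sim_f-E$.

The equality $E_\sigma=E$ holds if $g\equiv0$. It also holds if the part $g_0$
of $g$ of lowest weight is reduced and not divisible by a variable. Indeed $z$
does not divide $\tilde g_0$, as $E\not\subset Y$, so $\tilde g_0(x,0)$ is a
non-zero constant multiple of $g_0$. Thus $\tilde g_0$ is also reduced and not
divisible by a variable. At a general point of $E$ the stabilizer is then
trivial, and $t$ vanishes to order one.
\end{remark}

For hypersurfaces, the theorem fails if both (B1) and (B2) are dropped.

\begin{example}\label{exB}
Put $Q=x_1^2+x_4x_5$ and $S=x_2^6+x_3^6+x_4^6+x_5^6$, and let $Z$ be a
neighbourhood of the origin in $(Q^2+S=0)\subset\C^5$. This is an isolated
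hypersurface singularity of dimension four, hence factorial
\cite[XI.3.14]{SGA2}. Let
\[
X=\{(y,u,t)\in(\C^5\setminus\{0\})\times\C^2:\ Q(y)=tu,\ u^2+S(y)=0\}/\C^*,
\]
where $y_i,u,t$ have weights $1,3,-1$, and define $f$ by $x=ty$. The action is
free, $X$ is finite over the ordinary blow-up of $Z$, and $f$ is an isomorphism
over $Z^*$. The Cartier divisor $E=(t=0)$ is reduced and irreducible: it is the
double cover $u^2=-S$ of the quadric $(Q=0)\subset\proj^4$. So the local
complete intersection $X$ is normal. It is factorial, because $Z$ is factorial
and $E$ is Cartier.

The divisor $Y=(y_5=0)$ is Cartier and $f$-ample, and it is the proper
transform of
\[
W=(x_1^4+x_2^6+x_3^6+x_4^6=0)\subset\C^4 .
\]
It is covered by the charts $(y_i\ne0)$, $i=2,3,4$, whose rings are generated
by $x_i$, the $x_j/x_i$, and $x_1^2/x_i^3$. The same functions generate the
rings of the corresponding charts of the $(3,2,2,2)$-blow-up of $W$, and these
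three charts cover it. So $Y\to W$ is the $(3,2,2,2)$-blow-up, and (A) holds
with $m=1$. Here $\cO_X(Y)_{|Y}=\cO_Y(2)$, while $M=6$, and the orbifold locus
is a curve.

However, $f$ is not a weighted blow-up of $Z\subset\C^5$ for any coordinates
$x_1',\dots,x_5'$ and any weights. If it were, the function field of $E$ would
be generated by Laurent monomials $\prod (x_i')^{s_i}$ which are units at the
general point of $E$. Every $x_i'$ vanishes to order exactly one along $E$, so
$\sum s_i=0$. Such a monomial restricts on $E$ to $\prod\lambda_i(y)^{s_i}$,
where $\lambda_i$ is the linear part of $x_i'$. These are functions on the
quadric, over which $E$ has degree two. This is a contradiction.
\end{example}

\section{Application to terminal contractions}\label{s_terminal}

It remains to treat case (B2), for which we must produce \eqref{normal} and
good lifts. We keep the assumptions made at the start of
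Section~\ref{s_lifting}. Let $\rho:C^\circ\to Y$ be the quotient map, and let
$C$ be the union of $C^\circ$ and the line $(y=0)$. Then $C$ is a Stein space
of dimension $n$ with hypersurface singularities, and $C\cap(t=1)=\tW$.

\begin{lemma}\label{degree}
An isomorphism \eqref{normal} always exists.
\end{lemma}

\begin{proof}
Let $N=\rho^*(\cO_X(Y)_{|Y})$. By (F2) and the exponential sequence,
$\Pic(\tW^*)$ injects into $H^2(\tW^*,\Z)$, which is torsion free because
$\tW^*$ is simply connected by (F1). As $W$ is $\Q$-Cartier, $N_{|\tW^*}$ is
torsion, hence trivial. The action map $\C^*\times\tW\to C\cap(t\ne0)$ is an
\'etale cover, so $N$ extends to a line bundle on $C\setminus\{0\}$. On a small
punctured neighbourhood of $0\in C$ we have $H^1(\cO)=0$ by (F2) and
$H^2(\Z)=0$ by (F1), since $n\geq4$. So $N$ is trivial there, and the direct
image of $N$ is an equivariant line bundle on $C$.

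Take a global section which is non-zero at $0$. Averaging over
$S^1\subset\C^*$ against the character of the fibre at $0$, we get a
homogeneous section $e$, say of degree $-b$, with $e(0)\ne0$. Every orbit in
$(t=0)$ has $0$ in its closure, so $e$ has no zero on $(t=0)$, and after
shrinking $Z$ it has no zero at all. Division by $e$ gives
$\cO_X(Y)_{|Y}\cong\cO_Y(b)$. The stabilizers of points of $C^\circ$ act
trivially on the fibres of $N$, so $b$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting} when {\rm(B2)} holds]
By Lemma~\ref{degree} and Proposition~\ref{criterion}, it is enough to find a
good lift of each coordinate. Let $U\subset Y$ be the complement of the
orbifold locus; by (A) it contains $Y\setminus E$. By (F2),
$H^1(\rho^{-1}U,\cO)=0$, and hence $H^1(U,\rho_*\cO)=0$. Averaging over $S^1$
shows that $\cO_Y(d)$ is a direct summand of $\rho_*\cO$. So
$H^1(U,\cO_Y(d))=0$ for every $d$.

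Fix $i$, put $a=a_i$ and $D=aY$, and let $D_U$ be the open subspace of $D$
supported on $U$. By \eqref{normal}, the line bundle $\cO_Y(1)_{|U}$ is a
$b$-th root of $\cO_X(Y)_{|U}$. Such a root extends over a nilpotent
thickening, uniquely up to a unique isomorphism, because the $b$-th power map
is bijective on the units congruent to $1$ modulo a nilpotent ideal. Let $L$ be
the resulting root of $\cO_X(Y)$ on $D_U$. By uniqueness and
\eqref{dictionary}, on $D\setminus E$ it is the sheaf of functions of character
$1$ on $(z^a=0)\subset\tZ^*$.

The sheaf $L^a$ has a filtration with quotients $\cO_Y(a-jb)_{|U}$,
$0\le j<a$. These have no $H^1$, so $y_i$ lifts to a section
$\xi\in H^0(D_U,L^a)$. Outside $E$, $\xi$ is a function of character $a$ on
$(z^a=0)\subset\tZ^*$. By (F2) it extends over the origin, and so it is the
restriction of a function $x_i$ of character $a$ on $\tZ$. On $D\setminus E$
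the section $x_i^b$ of $\cO_X(D)$ equals $\xi^b$. The latter is defined on
$D_U$, and it extends to $D$ by (F2), since $D$ is Cohen--Macaulay as $Y$ is.
By Lemma~\ref{poles}, $x_i$ is good.
\end{proof}

\begin{remark}
In the application to the Minimal Model Program in \cite[Section 5]{An}, $Y$ is
terminal, hence smooth in codimension two. Suppose that (A) holds and that
$g_0$ is not divisible by a variable. Then the finite groups of the charts act
freely in codimension one. By purity of the branch locus, the orbifold locus
lies in the singular locus of $Y$, so (B2) holds.

Both conditions pass from $Y\to W$ to $X\to Z$, as an induction on the
dimension requires. For (A) this is part of Proposition~\ref{cover}. For (B2),
the orbifold locus of $X$ is closed in $E$ and meets the ample divisor $Y$ in
the orbifold locus of $Y$, so its dimension is larger by at most one.
\end{remark}

\end{document}
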